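\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,bbm,enumerate}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cC}{\mathscr{C}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\rD}{\mathrm{D}}
\newcommand{\rE}{\mathrm{E}}
\newcommand{\rF}{\mathrm{F}}
\newcommand{\rG}{\mathrm{G}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rX}{\mathrm{X}}
\newcommand{\rY}{\mathrm{Y}}
\newcommand{\ti}{\mathtt{i}}
\newcommand{\tj}{\mathtt{j}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
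\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Mat}{Mat}

\begin{document}

\title[Cell $2$-representations via evaluation]
{Cell $2$-representations via evaluation at a simple object}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of a theorem of Mazorchuk and
Miemietz: under a numerical condition, the cell $2$-representations
attached to a strongly regular two-sided cell of a fiat category are
strongly simple and pairwise equivalent. Both assertions are read off from
the image and the kernel of a single linear form. We also show that the
numerical condition is necessary for the second assertion, is automatic
in characteristic zero, and can fail in characteristic two.
\end{abstract}

\maketitle

\section{Introduction and description of the results}\label{s1}

Two Kazhdan-Lusztig cell modules for a Hecke algebra of type $A$ are
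isomorphic whenever their cells lie in one two-sided cell (see \cite{KL}).
Mazorchuk and Stroppel lifted this fact to category $\mathcal{O}$ in
\cite{MS}. Mazorchuk and Miemietz then placed the lifted statement in the
representation theory of abstract $2$-categories. They attached a
$2$-representation $\bC_{\cR}$ to every right cell $\cR$ of a fiat category
and proved the following result, \cite[Theorem~43]{MM1}. All terms are
recalled below.

\begin{theorem}\label{main}
Let $\cC$ be a fiat category over an algebraically closed field and $\cQ$ a
strongly regular two-sided cell. For $\rF\in\cQ$, let $m_{\rF}$ be the
multiplicity in $\rF^*\circ\rF$ of the self-adjoint element of the right
cell of $\rF$. Suppose that
\begin{equation}\label{num}
m_{\rF}\text{ depends only on the left cell of }\rF.
\end{equation}
Then the $2$-representations $\bC_{\cR}$, for right cells $\cR\subset\cQ$,
are
\begin{enumerate}[$($a$)$]
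\item\label{main.1} strongly simple, and
\item\label{main.2} pairwise equivalent.
\end{enumerate}
\end{theorem}

The proof in \cite{MM1} first replaces $\cC$ by a subquotient built from
$\cQ$. It establishes a series of identities between multiplicities, shows
that projective objects are injective, and deduces \eqref{main.1}. For
\eqref{main.2} it obtains a comparison morphism from a universal property,
which requires a separate analysis of a cokernel functor. The additive
version of \eqref{main.2} in \cite[Subsection~5.2]{MM2} and the
classification in \cite[Theorem~18]{MM5} both take the theorem as input.
Another approach to \eqref{main.2}, through coalgebra $1$-morphisms and
reduction to a smaller $2$-category, occurs in the proof of
\cite[Corollary~19]{MMMZ}. See \cite{Mi} for a recent survey.

In this note we prove Theorem~\ref{main} directly from the definitions,
with none of this machinery. A simple object $L$ of $\bC_{\cR}$ is
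annihilated by all right cells in $\cQ$ except one. Let $\rG$ be the
self-adjoint element of that cell. Evaluation of $2$-morphisms at $L$ is
governed by the one linear map
\[
e_L:\Hom(\rG,\one)\to\Hom(\rG L,L).
\]
By Nakayama's lemma, the kernel of $e_L$ depends only on $\rG$. The map is
nonzero, and condition \eqref{num} says that its target is one-dimensional.
Surjectivity of $e_L$ gives \eqref{main.1}, and the independence of the
kernel then gives \eqref{main.2}.

Several ingredients come from earlier work, although we prove everything we
use. Section~\ref{s4} condenses the construction in
\cite[Subsection~4.5]{MM1}. The passage by adjunction to $2$-morphisms with
target $\one$, and the dimension count in Proposition~\ref{proj}, are taken
from the proof of \cite[Theorem~43(a)]{MM1}. Comparison by evaluation at a
simple object appears in \cite[Subsection~5.2]{MM2}, and the description of
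cell $2$-representations as quotients of additive ones in
\cite[Subsection~3.3]{MM5}. Exact functors taking simples to projectives
are exploited in \cite[Lemma~13]{MM5} and \cite[Proposition~1]{MM6}. The
savings come from two places. Lemmas~\ref{reduce} and~\ref{kernel} control
the image and the kernel of evaluation together, which disposes of the
separate argument for \eqref{main.2}. A short exactness argument in
Proposition~\ref{proj} replaces Section~5 of \cite{MM1}.

Section~\ref{s2} fixes the setup, and Sections~\ref{s3}--\ref{s5} contain
the proof. Section~\ref{s6}, which the proof does not use, explains why we
keep hypothesis \eqref{num}. According to \cite[Proposition~1]{MM6} it is
redundant over any algebraically closed field. We confirm this in
characteristic zero. In characteristic two, however, we give an example in
which both \eqref{num} and conclusion \eqref{main.2} fail.

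\section{$2$-setup}\label{s2}

\subsection{Notation}\label{s2.1}

We work over an algebraically closed field $\Bbbk$ of any characteristic and
follow the conventions of \cite{MM1}. Thus a \emph{fiat category} $\cC$ is a
strict $2$-category with finitely many objects and the following properties.
Each $\cC(\ti,\tj)$ is $\Bbbk$-linear, additive and idempotent split, with
finite dimensional morphism spaces and finitely many indecomposables up to
isomorphism. Composition is $\Bbbk$-bilinear and each $\one_{\ti}$ is
indecomposable. Finally, $\cC$ has an object-preserving weak involution $*$,
reversing $1$- and $2$-morphisms, such that $\rX$ and $\rX^*$ are adjoint in
$\cC$ for every $1$-morphism $\rX$. Since $\rX^{**}\cong\rX$, they are adjoint
in both orders. We write $\rX\rY$ for $\rX\circ\rY$, and $[\rX:\rH]$ for the
multiplicity of an indecomposable $\rH$ as a summand of $\rX$.

A \emph{$2$-representation} $\bM$ is a strict $\Bbbk$-linear action of $\cC$
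on categories $\bM(\ti)$, each equivalent to the category of finite
dimensional modules over a finite dimensional algebra. A $1$-morphism has
both adjoints and hence acts by an exact functor. For a $2$-morphism
$\alpha:\rX\to\rY$ and an object $Z$, we write $\alpha_Z:\rX Z\to\rY Z$ for
the \emph{evaluation} of $\alpha$ at $Z$. Undefined composites, actions and
morphism spaces are read as zero. An \emph{equivalence} of
$2$-representations is a family of equivalences commuting with the action up
to coherent natural isomorphisms, see \cite[Subsections~2.3, 2.4]{MM3}. For
the strict version see Remark~\ref{strict}.

\subsection{Principal and strongly simple $2$-representations}\label{s2.2}

In the \emph{principal} $2$-representation $\bP_{\ti}$, the category
$\bP_{\ti}(\tj)$ is the module category whose projective objects form
$\cC(\ti,\tj)$, and $\cC$ acts by composition on the left. Let
$P_{\rX}=\rX P_{\one_{\ti}}$ be the projective object given by $\rX$. For
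indecomposable $\rH$, let $L_{\rH}$ be the simple top of $P_{\rH}$. For
indecomposable $\rH$ and $\rH'$, adjunction computes composition
multiplicities:
\begin{equation}\label{mult}
[\rX L_{\rH}:L_{\rH'}]=\dim\Hom(P_{\rH'},\rX L_{\rH})
=\dim\Hom(P_{\rX^*\rH'},L_{\rH})=[\rX^*\rH':\rH].
\end{equation}

The \emph{abelian envelope} $\hat{\cC}$ has a $1$-morphism $\Coker(\alpha)$
for each $2$-morphism $\alpha$ of $\cC$. It acts on any $2$-representation by
$Z\mapsto\Coker(\alpha_Z)$. The $2$-morphisms of $\hat{\cC}$ are those induced
by commutative squares in $\cC$. An object $L\in\bM(\ti)$ \emph{generates}
$\bM$ if, for all $\tj$ and $Z,Z'\in\bM(\tj)$, one can find
$\hat{\rX},\hat{\rX}'\in\hat{\cC}(\ti,\tj)$ with $\hat{\rX}L\cong Z$ and
$\hat{\rX}'L\cong Z'$ such that every morphism $Z\to Z'$ is the evaluation of
a $2$-morphism $\hat{\rX}\to\hat{\rX}'$. A nonzero $\bM$ is \emph{strongly
simple} if each of its simple objects generates it.

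\subsection{Strongly regular cells}\label{s2.3}

For indecomposable $\rF$ and $\rH$, write $\rF\leq_R\rH$, $\rF\leq_L\rH$ or
$\rF\leq_{LR}\rH$ if $\rH$ is a summand of some $\rX\rF$, $\rF\rY$ or
$\rX\rF\rY$, respectively. The equivalence classes of these preorders are the
\emph{right}, \emph{left} and \emph{two-sided cells}. (Papers after
\cite{MM1} interchange left and right.) From now on $\cQ$ is a
\emph{strongly regular} two-sided cell: distinct right cells in $\cQ$ are
$\leq_R$-incomparable, and each of them meets each left cell in $\cQ$ in
exactly one element.

By the triangle identity, $\rF$ is a summand of $\rF\rF^*\rF$, so
$\rF^*\leq_{LR}\rF$. By symmetry, $\cQ^*=\cQ$. If $\cR_b$, $b\in I$, are the
right cells in $\cQ$, then the left cells are the $\cR_a^*$, $a\in I$. Let
$\rF_{ab}$ be the element of $\cR_a^*\cap\cR_b$. Then
$\rF_{ab}^*\cong\rF_{ba}$ and $\rF_{ab}\in\cC(\ti_b,\ti_a)$, where $\ti_b$ is
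the common source of the elements of $\cR_b$.

Call a $1$-morphism \emph{high} if all its indecomposable summands are
strictly above $\cQ$ with respect to $\leq_{LR}$. This property is preserved
by $*$ and by composition with arbitrary $1$-morphisms. By strong
regularity, the indecomposable summands of $\rX\rF_{cd}$ are high or lie in
$\cR_d$. Applying $*$, those of $\rF_{ab}\rX$ are high or lie in $\cR_a^*$.
Therefore
\begin{equation}\label{prod}
\rF_{ab}\rF_{cd}\cong\rF_{ad}^{\oplus r}\oplus\rH
\quad\text{for some $r\geq0$ and some high $\rH$.}
\end{equation}
Put $m_{ab}=m_{\rF_{ab}}=[\rF_{ba}\rF_{ab}:\rF_{bb}]$. This is the number
denoted $m_{\rF,\rF}$ in \cite{MM1}, for $\rF=\rF_{ab}$. Condition
\eqref{num} says that $m_{ab}=m_{aa}$ for all $a,b\in I$.

An object of a $2$-representation will be called \emph{bounded} if all high
$1$-morphisms annihilate it.

\section{Evaluation of $2$-morphisms}\label{s3}

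Fix $b\in I$ and write $\rG=\rF_{bb}$ and $\one=\one_{\ti_b}$. For a
$2$-representation $\bM$ and an object $Z\in\bM(\ti_b)$, set
\[
e_Z:\Hom(\rG,\one)\to\Hom(\rG Z,Z),\qquad\gamma\mapsto\gamma_Z.
\]

\begin{lemma}\label{reduce}
Let $\rF,\rF'\in\cR_b$ and $r=[\rF'^*\rF:\rG]$. For bounded $Z$ there is a
commutative square
\[
\xymatrix{
\Hom(\rF,\rF')\ar@{->>}[rr]^{p}\ar[d]_{\text{evaluation}}&&
\Hom(\rG,\one)^{\oplus r}\ar[d]^{e_Z^{\oplus r}}\\
\Hom(\rF Z,\rF'Z)\ar[rr]^{\sim}&&\Hom(\rG Z,Z)^{\oplus r}
}
\]
in which the surjection $p$ depends neither on $\bM$ nor on $Z$.
\end{lemma}

\begin{proof}
Adjunction identifies $\Hom(\rF,\rF')$ with $\Hom(\rF'^*\rF,\one)$, and
$\Hom(\rF Z,\rF'Z)$ with $\Hom(\rF'^*\rF Z,Z)$. Both identifications use the
same unit and counit, so they commute with evaluation. By \eqref{prod} we can
fix an isomorphism $\rF'^*\rF\cong\rG^{\oplus r}\oplus\rH$ with $\rH$ high.
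Let $p$ forget the component on $\rH$, and note that $\rH Z=0$.
\end{proof}

\begin{lemma}\label{kernel}
Let $L$ be simple and bounded, with $\rG L\neq0$. Then $e_L\neq0$, and
$\ker e_L$ depends neither on $\bM$ nor on $L$. More precisely,
$\gamma_L\neq0$ if and only if $\rG(\gamma):\rG\rG\to\rG$ is a split
epimorphism.
\end{lemma}

\begin{proof}
The identity of $\rG$ has nonzero evaluation at $L$, so $e_L\neq0$ by
Lemma~\ref{reduce}. If $\rG(\gamma)$ is a split epimorphism, then
$\rG(\gamma_L)$ maps onto $\rG L\neq0$, and hence $\gamma_L\neq0$.

Conversely, a nonzero $\gamma_L$ is an epimorphism, and then so is
$\rG(\gamma_L)$. Write $\rG\rG\cong\rG^{\oplus m}\oplus\rH$ with $\rH$ high,
and let $\beta_1,\dots,\beta_m\in\End(\rG)$ be the components of
$\rG(\gamma)$ on the copies of $\rG$. Then $\rG L$ is the sum of the images
of the $(\beta_i)_L$. If all $\beta_i$ were in the nilpotent radical of the
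local algebra $\End(\rG)$, iterating this would give $\rG L=0$. So some
$\beta_i$ is invertible, and $\rG(\gamma)$ splits.
\end{proof}

\section{Cell $2$-representations}\label{s4}

\subsection{Definition}\label{s4.1}

Fix $d\in I$, write $\rD=\rF_{dd}$ and $\ti=\ti_d$, and work in $\bP_{\ti}$.
By \eqref{mult}, $\rX L_{\rH}\neq0$ forces $\rH$ to be a summand of some
$\rX^*\rH'$. Subsection~\ref{s2.3} thus gives:
\begin{enumerate}[(V1)]
\item $L_{\rF_{bd}}$ is bounded, and $\rF_{ac}L_{\rF_{bd}}=0$ for $c\neq b$;
\item if $\rH<_{LR}\cQ$, then $L_{\rH}$ is bounded and is annihilated by $\cQ$.
\end{enumerate}
All elements of $\cR_d$ annihilate the same objects, since they are
$\leq_R$-equivalent. These objects form a Serre subcategory. Let $K$ be the
smallest submodule of $P_{\one_{\ti}}$ for which $P_{\one_{\ti}}/K$ is
annihilated by $\cR_d$.

\begin{lemma}\label{duflo}
The top of $K$ is $L_{\rD}$. For $\rF\in\cR_d$, the module $\rF L_{\rD}$ is a
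nonzero quotient of $P_{\rF}$.
\end{lemma}

\begin{proof}
We have $\rF K=P_{\rF}$, so $K\neq0$ and $\rF(\operatorname{top}K)$ is a
quotient of $P_{\rF}$. By minimality of $K$, no simple summand of
$\operatorname{top}K$ is annihilated by $\rF$. As $P_{\rF}$ has simple top,
it follows that $\operatorname{top}K$ is simple, say $L_{\rH}$, and that
$\rF L_{\rH}$ has top $L_{\rF}$. By \eqref{mult}, $\rH$ is a summand of
$\rF^*\rF$, so $\rH$ is $\rD$ or is high. By adjunction, $L_{\rH}$ embeds into
$\rF^*L_{\rF}$. By \eqref{mult} again, $\rF$ is a summand of $\rF\rH$, so
$\rH$ is not high.
\end{proof}

Set $T_a=\rF_{ad}L_{\rD}$ for $a\in I$. As in \cite[Subsection~4.5]{MM1}, the
category $\bC_{\cR_d}(\tj)$ is the full subcategory of $\bP_{\ti}(\tj)$ formed
by the cokernels of morphisms between finite direct sums of the modules
$T_a$.

\subsection{Projective and simple objects}\label{s4.2}

\begin{proposition}\label{cell}
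\begin{enumerate}[$($a$)$]
\item\label{cell.1} $\bC_{\cR_d}$ is a $2$-representation, and the $T_a$,
$a\in I$, list its indecomposable projective objects without repetition.
\item\label{cell.2} Let $S_b$ be the simple top of $T_b$ in $\bC_{\cR_d}$.
Then $S_b$ is bounded, $\rF_{ac}S_b=0$ for $c\neq b$, and
$\rF_{ad}S_d\cong T_a$.
\end{enumerate}
\end{proposition}

\begin{proof}
As $L_{\rD}$ is bounded, each $\rX T_a$ is a direct sum of modules $T_c$.
By exactness, $\bC_{\cR_d}$ is stable under the action. By Lemma~\ref{duflo},
$T_a$ has top $L_{\rF_{ad}}$ in $\bP_{\ti}$. So the $T_a$ are indecomposable
and pairwise non-isomorphic, and $\Hom(\rD L_{\rD},L_{\rD})\cong\Bbbk$.
Lemma~\ref{reduce} and \eqref{mult} now give
\[
\dim\Hom(T_a,T_c)=[\rF_{dc}\rF_{ad}:\rD]=\dim\Hom(P_{\rF_{ad}},T_c).
\]
Hence every map $P_{\rF_{ad}}\to T_c$ factors through the quotient $T_a$.
Any $Z$ in $\bC_{\cR_d}$ is a quotient of a direct sum of modules $T_c$, and
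$P_{\rF_{ad}}$ is projective, so
\begin{equation}\label{homT}
\Hom(T_a,Z)=\Hom(P_{\rF_{ad}},Z).
\end{equation}
Let $T$ be the direct sum of those $T_a$ which lie in $\bC_{\cR_d}(\tj)$. By
\eqref{homT}, the functor $\Hom(T,-)$ turns a presentation of $Z$ by sums of
the $T_a$ into a projective presentation of the right $\End(T)$-module
$\Hom(T,Z)$. Every projective presentation arises in this way. Computing
morphisms from presentations, we see that $\Hom(T,-)$ is an equivalence from
$\bC_{\cR_d}(\tj)$ to the category of finite dimensional right
$\End(T)$-modules (compare \cite[Section~5]{Au}). This proves \eqref{cell.1}.

Now regard $S_b$ as a module in $\bP_{\ti}$. Each of its composition factors
$L_{\rH}$ occurs in some $T_c$, so $\rH\leq_R\rD$ by \eqref{mult}. Thus
$\rH\in\cR_d$ or $\rH<_{LR}\cQ$. By \eqref{homT},
$[S_b:L_{\rF_{ad}}]=\dim\Hom(T_a,S_b)=\delta_{ab}$. Exactness and (V2) yield
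$\rX S_b\cong\rX L_{\rF_{bd}}$ whenever $\rX$ is high or lies in $\cQ$. Claim
\eqref{cell.2} follows from (V1) and the definition of $T_a$.
\end{proof}

\section{Strong simplicity and equivalence}\label{s5}

\subsection{The action on simple objects}\label{s5.1}

The next statement does not assume \eqref{num}.

\begin{proposition}\label{proj}
For $a,b\in I$, the object $\rF_{ab}S_b$ of $\bC_{\cR_d}$ is a nonzero direct
sum of copies of $T_a$. Moreover, $\rF_{bb}S_b\cong T_b^{\oplus n}$ with
$n=m_{bb}/m_{bd}$.
\end{proposition}

\begin{proof}
The exact functor $\rF_{ad}$ sends $S_d$ to the projective object $T_a$ and
annihilates all other simples. Hence
$\rF_{ad}Z\cong T_a^{\oplus[Z:S_d]}$ for every $Z$ in $\bC_{\cR_d}$. Take
$Z=\rF_{db}S_b$. Then $[Z:S_d]>0$, because
\[
\Hom(S_d,\rF_{db}S_b)\cong\Hom(\rF_{bd}S_d,S_b)\cong\Hom(T_b,S_b)\neq0.
\]
By \eqref{prod}, $\rF_{ad}Z$ is also a direct sum of copies of $\rF_{ab}S_b$.
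The first claim follows from the Krull-Schmidt theorem.

Write $\rF_{bb}S_b\cong T_b^{\oplus n}$, so that
$\dim\Hom(\rF_{bb}S_b,S_b)=n>0$. Lemma~\ref{reduce}, applied at $S_b$ and at
$S_d$, gives
\[
m_{bb}\,n=\dim\End(\rF_{bb}S_b)=n^2\dim\End(\rF_{bd}S_d)=n^2m_{bd}.\qedhere
\]
\end{proof}

Let $\cA_b(\tj)$ be the full subcategory of $\cC(\ti_b,\tj)$ formed by the
$1$-morphisms whose indecomposable summands are high or lie in $\cR_b$. These
categories are stable under composition with $1$-morphisms on the left.

\begin{corollary}\label{full}
Assume \eqref{num}. Then $\rX\mapsto\rX S_b$ is a full and essentially
surjective functor from $\cA_b(\tj)$ to the category of projective objects of
$\bC_{\cR_d}(\tj)$. The ideal $\mathcal{J}$ of $2$-morphisms which it sends to
zero does not depend on $d$.
\end{corollary}

\begin{proof}
In Proposition~\ref{proj} we now have $n=1$, so the target of $e_{S_b}$ is
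one-dimensional. By Lemma~\ref{kernel}, $e_{S_b}$ is surjective and its
kernel does not depend on $d$. Lemma~\ref{reduce} transfers both properties
to evaluation on $\Hom(\rF,\rF')$, for all $\rF,\rF'\in\cR_b$. High
$1$-morphisms are sent to zero. It remains to identify the objects
$\rF_{ab}S_b$. The algebra $\End(\rF_{ab}S_b)$ is a quotient of the local
algebra $\End(\rF_{ab})$, so $\rF_{ab}S_b\cong T_a$ by
Proposition~\ref{proj}.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}\label{s5.2}

\begin{proof}[Proof of claim \eqref{main.1}]
Let $L=S_b$ be any simple object of $\bC_{\cR_d}$, and let
$Z\in\bC_{\cR_d}(\tj)$. By Corollary~\ref{full} there is an epimorphism
$\pi:\rX L\to Z$ with $\rX\in\cA_b(\tj)$. For each of the finitely many
indecomposable $\rY\in\cA_b(\tj)$, choose a basis of the space of all
$\gamma:\rY\to\rX$ with $\pi\gamma_L=0$. Let $\alpha$ be the $2$-morphism to
$\rX$ whose components are all these basis elements. Then
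\begin{equation}\label{univ}
\text{every $\gamma:\rY\to\rX$ in $\cA_b(\tj)$ with $\pi\gamma_L=0$ factors
through $\alpha$.}
\end{equation}
The kernel of $\pi$ is the image of a morphism from a projective object. By
Corollary~\ref{full} this morphism can be taken of the form $\gamma_L$. So
\eqref{univ} gives $Z\cong\Coker(\alpha)L$.

Choose $\rX',\pi',\alpha'$ in the same way for a second object $Z'$, and let
$f:Z\to Z'$. Projectivity of $\rX L$ and fullness give $\xi:\rX\to\rX'$ with
$\pi'\xi_L=f\pi$. Then $\pi'(\xi\alpha)_L=0$, so $\xi\alpha=\alpha'\eta$ for
some $\eta$, by \eqref{univ}. This commutative square in $\cC$ induces a
$2$-morphism $\Coker(\alpha)\to\Coker(\alpha')$ whose evaluation at $L$ is
$f$. Thus $L$ generates $\bC_{\cR_d}$.
\end{proof}

\begin{proof}[Proof of claim \eqref{main.2}]
Fix $b\in I$, and let $L$ and $L'$ be the simple objects $S_b$ of
$\bC_{\cR_d}$ and $\bC_{\cR_{d'}}$, respectively. By Corollary~\ref{full},
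each object of $\bC_{\cR_d}(\tj)$ is isomorphic to $\Coker(\alpha_L)$ for some
$\alpha$ in $\cA_b(\tj)$. The morphisms
$\Coker(\alpha_L)\to\Coker(\alpha'_L)$ are induced by those $2$-morphisms
$\xi$ for which $\xi\alpha$ factors through $\alpha'$ modulo $\mathcal{J}$.
Such a morphism is zero exactly when $\xi$ itself factors through $\alpha'$
modulo $\mathcal{J}$. This description does not involve $d$. Therefore
\[
\Coker(\alpha_L)\mapsto\Coker(\alpha_{L'})
\]
defines an equivalence $\bC_{\cR_d}(\tj)\to\bC_{\cR_{d'}}(\tj)$. For a
$1$-morphism $\rY$, exactness provides canonical isomorphisms
$\rY\Coker(\alpha_L)\cong\Coker(\rY(\alpha)_L)$, and likewise for $L'$. They
are natural in $\rY$ and compatible with composition, so our equivalences
commute with the action.
\end{proof}

\begin{remark}\label{strict}
Like the comparison morphism in \cite{MM1}, this equivalence involves a choice
of cokernels. To avoid the choice, consider all triples $(\alpha,\pi,\pi')$
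in which $\pi$ and $\pi'$ are cokernels of $\alpha_L$ and $\alpha_{L'}$. As
morphisms take the pairs of maps between cokernels induced by a common $\xi$.
Then $\cC$ acts componentwise, and the projections to $\bC_{\cR_d}$ and
$\bC_{\cR_{d'}}$ are equivalences commuting strictly with the action. So
\eqref{main.2} also holds in the strict sense of \cite[Subsection~2.5]{MM2}.
\end{remark}

\section{The numerical condition and an example}\label{s6}

\subsection{Necessity}\label{s6.1}

\begin{proposition}\label{nec}
If the $\bC_{\cR}$, for $\cR\subset\cQ$, are pairwise equivalent, then
\eqref{num} holds.
\end{proposition}

\begin{proof}
The object $S_b$ is the only simple which $\rF_{bb}$ does not annihilate.
Hence the number of indecomposable summands of $\rF_{bb}S_b$ is preserved by
equivalences. By Proposition~\ref{proj}, it equals $m_{bb}/m_{bd}$ in
$\bC_{\cR_d}$ and $1$ in $\bC_{\cR_b}$.
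\end{proof}

\subsection{Characteristic zero}\label{s6.2}

The following argument adapts the classical proof that, in characteristic
zero, derivations of a finite dimensional algebra preserve its radical.
Compare also the vanishing of self-extensions of the unit object in
\cite[Section~2]{EO}.

\begin{proposition}\label{char0}
If $\operatorname{char}\Bbbk=0$, then \eqref{num} holds.
\end{proposition}

\begin{proof}
Let $\rG=\rF_{bb}$ and $m=m_{bb}$, and let $L=S_b$ in $\bC_{\cR_d}$. We show
that $n=1$ in Proposition~\ref{proj}. The algebra
$B=\End(\rG L)\cong\Mat_n(\End(T_b))$ maps onto $\Mat_n(\Bbbk)$. Let
$A\subset B$ be the image of $\End(\rG)$, and $\fm$ the radical of the local
algebra $A$.

By Lemma~\ref{kernel}, $e_L$ has the same rank for all $d$. Taking $d=b$, we
see that this rank is one. Choose a composition series
$N_1\subset\dots\subset N_n$ of the right $\End(\rG)$-module
$N=\Hom(\rG L,L)$ in which $N_1$ is the image of $e_L$. Lemma~\ref{reduce}
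identifies $B$ with $\Hom(\rG^*\rG L,L)=N^{\oplus m}$, and $A$ with
$N_1^{\oplus m}$. Left and right multiplication by an element of $\End(\rG)$
become precomposition with $2$-endomorphisms of $\rG^*\rG$. So they act on
$N^{\oplus m}$ by matrices over $\End(\rG)$. Hence the $N_i^{\oplus m}$ are
sub-bimodules, and the action on each successive quotient is given by the
same matrices reduced modulo the radical. All these quotients are therefore
isomorphic to the bimodule $A$.

It follows that $B$ has a basis $u_1,\dots,u_n$ as a right $A$-module such
that $xu_j=\sum_{i\leq j}u_i\rho_{ij}(x)$ for $x\in A$. Here
$\rho:A\to\Mat_n(A)$ is an algebra homomorphism with $\rho_{jj}(x)=x$. We
claim that $\rho_{ij}(\fm)\subset\fm$ for all $i,j$. If not, choose $i<j$,
with $j-i$ minimal, and $x\in\fm$ such that $\rho_{ij}(x)$ has residue
$\lambda\neq0$. Multiplying triangular matrices and using minimality, we
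get, for $y_1,\dots,y_r\in\fm$,
\[
\rho_{ij}(y_1\cdots y_r)\equiv
\sum_{s=1}^r y_1\cdots y_{s-1}\,\rho_{ij}(y_s)\,y_{s+1}\cdots y_r
\pmod{\fm^r}.
\]
Thus $\rho_{ij}(\fm^{r+1})\subset\fm^r$ and
$\rho_{ij}(x^r)\equiv r\lambda x^{r-1}$ modulo $\fm^r$, for all $r\geq1$. For
the least $r$ with $x^r\in\fm^{r+1}$ we obtain $r\lambda x^{r-1}\in\fm^r$.
As $r\lambda\neq0$, this contradicts the choice of $r$.

The claim gives $\fm B\subset B\fm$. So $B\fm$ is a nilpotent two-sided ideal
of codimension $n$. It maps to zero in $\Mat_n(\Bbbk)$, whence $n^2\leq n$.
\end{proof}

\subsection{An example in characteristic two}\label{s6.3}

Let $\operatorname{char}\Bbbk=2$. Let $\mathcal{V}$ be the symmetric monoidal
category of finite dimensional vector spaces with an operator $\partial$ such
that $\partial^2=0$, acting on tensor products by the Leibniz rule. Both
$\Bbbk$ and $R=\Bbbk[t]/(t^2)$, with $\partial=d/dt$, are commutative
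Frobenius algebras in $\mathcal{V}$. The Frobenius form on $R$ is the
coefficient of $t$. We use the standard bicategory of bimodules in
$\mathcal{V}$ over these two algebras, and call its objects $\mathtt{1}$ (for
$\Bbbk$) and $\mathtt{2}$ (for $R$).

An $R$-module in $\mathcal{V}$ is a module over
\[
\Bbbk\langle t,\partial\rangle/(t^2,\ \partial^2,\ \partial t+t\partial-1)
\cong\Mat_2(\Bbbk),
\]
and so is a direct sum of copies of $R$. Every bimodule is therefore free on
either side. The Frobenius forms identify both of its adjoints with its
$\Bbbk$-linear dual, and this duality is a weak involution $*$.

Let $\rE:\mathtt{1}\to\mathtt{2}$ be $R$, viewed as an $R$-$\Bbbk$-bimodule,
and put
\[
\rF_{21}=\rE,\qquad\rF_{12}=\rE^*,\qquad
\rF_{11}=\rE^*\rE\cong R,\qquad\rF_{22}=\rE\rE^*\cong R\otimes_{\Bbbk}R.
\]
The identities, $\rE$ and $\rE^*$ have endomorphism algebra $\Bbbk$. We have
$\End(\rF_{11})=\Bbbk[\partial]/(\partial^2)$. The algebra $\End(\rF_{22})$ is
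the kernel of $\partial$ on $R\otimes R$, which is spanned by $1$ and the
square-zero element $t\otimes1+1\otimes t$. So these six $1$-morphisms are
indecomposable. Moreover, $\rE\rE^*\rE$ is a four-dimensional $R$-module in
$\mathcal{V}$, and hence
\[
\rE\rE^*\rE\cong\rE\oplus\rE.
\]
The additive closure of the six $1$-morphisms is thus closed under composition
and $*$. Passing to a biequivalent strict $2$-category, we obtain a fiat
category.

The four $\rF_{ab}$ form a two-sided cell, in which right cells are determined
by the source and left cells by the target. This cell is strongly regular.
However, $m_{21}=1$ and $m_{22}=2$, so \eqref{num} fails. By
Proposition~\ref{nec}, $\bC_{\cR_1}$ and $\bC_{\cR_2}$ are not equivalent.
Indeed, $\bC_{\cR_1}(\mathtt{1})$ is the module category of the dual numbers,
whereas $\bC_{\cR_2}(\mathtt{1})$ is semisimple. Hence \eqref{num} cannot be
dropped from Theorem~\ref{main}, and \cite[Proposition~1]{MM6} needs a
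restriction on the characteristic.

\end{document}
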